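\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{On the Number of Random Measurements for Total Variation Minimization with $\ell_p$ Penalty ($0<p\le 1$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal with $n$ entries on a $d$-dimensional grid can be recovered from $m\ll n$ random measurements by total variation (TV) minimization when its gradient has only $k$ nonzero entries. For images ($d=2$), the number of measurements needed has been known only up to powers of a logarithm. We determine its order for Gaussian measurements, in every dimension, and for every $\ell_p$ penalty on the gradient with $0<p\le1$. For images and $p=1$, the order is $k\log^{3/2}(en/k)$. Standard TV minimization therefore does not attain the rate $k\log(en/k)$ of ordinary sparse recovery. Every fixed $p<1$ does attain that rate, and we find the order throughout the transition as $p\to1$. The order is $k(n/k)^{p/2}$ for $d=1$ and $k\log(en/k)$ for $d\ge3$. Above these thresholds, recovery is stable, with no logarithmic factor in the error. We also show that the best worst-case error that any decoder can achieve on images of unit total variation from $m$ Gaussian measurements has order $m^{-1/2}\log^{3/4}(en/m)$. Finally, the exponent $3/2$ persists for all matrices with i.i.d.\ subgaussian entries.
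\end{abstract}

\section{Introduction}

Let $x\in\R^n$ be a signal on the grid $V=\{1,\dots,N\}^d$, where $N\ge2$ and $n=N^d$. Its gradient $\nabla x$ lists the differences $x_u-x_v$ over the edges $uv$ of the grid. We call $x$ \emph{$k$-gradient-sparse} if at most $k$ of these differences are nonzero. To recover such a signal from $y=Ax$, where $A$ is an $m\times n$ matrix, one solves
\begin{equation}\label{eq:tvp}
\min_{z\in\R^n}\ \TV_p(z):=\sum_{uv}|z_u-z_v|^p\quad\text{s.t.}\quad Az=y .
\end{equation}
For $p=1$ this is total variation minimization, which has been the standard example of compressed sensing since the experiments in \cite{CRT}. We say that $x$ is recovered if it is the unique solution of (\ref{eq:tvp}). Unless stated otherwise, $A$ has i.i.d.\ $\mathcal N(0,1)$ entries.

A signal supported on isolated interior points behaves like an ordinary sparse vector. For $k\ll n$, every matrix thus needs at least of order $k\log(n/k)$ rows to recover all $k$-gradient-sparse signals \cite{FPRU}. The usual matching upper bound does not carry over, since $\nabla$ is ill-conditioned. Needell and Ward \cite{NW} recover images from $O(k\log(n/k))$ measurements by using a matrix built to measure the gradient itself, with an extra logarithmic factor in the error. For Gaussian matrices and $p=1$, Cai and Xu \cite{CX} show that $O(\sqrt{nk}\log n)$, $O(k\log^3n)$ and $O(k\log n)$ measurements suffice for $d=1$, $d=2$ and $d\ge3$ respectively. They also show that order $\sqrt{nk}$ is necessary for $d=1$. The denoising estimates of H\"utter and Rigollet \cite{HR} lead by the same route to $O(k\log^2n)$ for $d=2$. See \cite{KKS} for a survey, and \cite{GMS} for one-dimensional signals with separated jumps. To the best of our knowledge, it has remained open whether $O(k\log(n/k))$ Gaussian measurements suffice for images.

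Chartrand \cite{Ch} observed numerically that taking $p<1$ in (\ref{eq:tvp}) reduces the number of measurements. For ordinary sparse vectors, Wang, Xu and Tang \cite{WXT} compare different values of $p$ through the null space of $A$. There the choice of $p$ changes the thresholds by constant factors, and not always in favor of small $p$. This raises two questions. How many measurements does (\ref{eq:tvp}) need? Can $p<1$ gain more than a constant factor?

We answer both. Put $L=\log(en/k)$ and $L_p=\min\{L,1/(1-p)\}$, with $L_1=L$. We prove that the number of measurements that is necessary and sufficient has the order
\begin{equation}\label{eq:M}
M=\begin{cases}
k\,(n/k)^{p/2}, & d=1,\\
k\,(L+L_p^{3/2}), & d=2,\\
k\,L, & d\ge3.
\end{cases}
\end{equation}
The main case is $d=2$. There TV minimization needs order $kL^{3/2}$ measurements, so the open question has a negative answer, while every fixed $p<1$ needs only order $kL$. The lower bound already holds for a single signal chosen in advance. For $p=1$ and $d\ne2$, (\ref{eq:M}) only sharpens the logarithms in \cite{CX}, and the case $d=1$ can also be deduced from known estimates for sequences of bounded variation \cite{GLCS}. We are not aware of earlier matching bounds for $p<1$.

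Our approach comes from \cite{WXT}. That paper tests the null space against the inequality $\bigl||a|^p-|b|^p\bigr|\le|a-b|^p$, and passes from a net to all vectors by a geometric expansion whose terms are summed with the triangle inequality for $\|\cdot\|_p^p$. Neither step needs convexity. We use the expansion in the measurement space, where it constructs a competitor to the true signal, and we use the inequality to control the level sets of a null vector. The exponent $3/2$ then comes from a known estimate for Gaussian sums over planar sets. It originates in the grid matching theorem of Leighton and Shor \cite{LS}, and we quote it from Ding and Wirth \cite{DW}.

Section~\ref{sec:null} reduces both success and failure to the Gaussian width of one set. Section~\ref{sec:two} computes this width for images, and Section~\ref{sec:other} treats the other dimensions. Section~\ref{sec:compare} compares $p<1$ with $p=1$ and shows how far the obstruction for $p=1$ extends. Section~\ref{sec:concl} concludes.

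\section{Success and Failure of $\TV_p$-minimization}\label{sec:null}

Throughout, $p_0\in(0,1]$ is fixed, $p\in[p_0,1]$, and $k$ is an integer with $1\le k\le n$. The positive constants $c,C$ depend only on $d$ and $p_0$, and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. The part of the sum $\TV_p(h)$ over edges with both ends in a set $B$ is denoted by $\TV_p(h;B)$. Note that
\begin{equation}\label{eq:basic}
\TV_p(h+h')\le\TV_p(h)+\TV_p(h'),\qquad \|\nabla h\|_2^2\le4d\|h\|_2^2 .
\end{equation}

Let $g$ be a standard Gaussian vector. The Gaussian width of a compact set $\D\subset\R^n$ is $w(\D)=E\max_{h\in\D}\langle g,h\rangle$. The set that matters here is
\[
\K=\{h\in\R^n:\ \|h\|_2\le1,\ \TV_p(h)\le k^{1-p/2}\},\qquad w:=w(\K).
\]
Equivalently, $\sqrt k\,\K=\{h:\|h\|_2^2\le k,\ \TV_p(h)\le k\}$. Hence, for $D\ge1$,
\begin{equation}\label{eq:scale}
\|h\|_2^2\le k\ \text{ and }\ \TV_p(h)\le Dk\quad\Longrightarrow\quad h\in D^{1/p}\sqrt k\,\K .
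\end{equation}

We use two standard facts \cite{Go,Ve}. First, a $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2}$, and the same bound holds below the mean. Second,
\begin{equation}\label{eq:gordon}
E\max_{h\in\D}\|Ah\|_2\le\sqrt m+w(\D),\qquad
E\min_{h\in\D}\|Ah\|_2\ge\frac{m}{\sqrt{m+1}}-w(\D),
\end{equation}
where $\D$ lies in the unit ball for the first inequality and in the unit sphere for the second.

\subsection{Successful Recovery}

The null space condition of \cite{GN,WXT} asks that no null vector carry half of its $\ell_p$ mass on $k$ coordinates. We apply it to the gradient, and exclude the offending vectors by Gordon's inequality, as is done in \cite{CX} for $p=1$. Let $\sigma_k(x)$ be the $\ell_p$ quasi-norm of $\nabla x$ after its $k$ largest entries in modulus have been removed.

\begin{theorem}\label{thm:success}
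If $m\ge Cw^2$, then with probability at least $1-e^{-m/50}$, all $x,\hat x\in\R^n$ with $\TV_p(\hat x)\le\TV_p(x)$ satisfy
\begin{equation}\label{eq:stable}
\|\hat x-x\|_2\le\frac{\sigma_k(x)}{k^{1/p-1/2}}+\frac{4\|A(\hat x-x)\|_2}{\sqrt m}.
\end{equation}
In particular, every $k$-gradient-sparse signal is recovered.
\end{theorem}

\begin{proof}
Put $\kappa=4\sqrt d+2$, and let $\D$ be the intersection of $\kappa^{1/p}\K$ with the unit sphere. If $m\ge16\kappa^{2/p_0}w^2$, then $w(\D)\le\sqrt m/4$. By (\ref{eq:gordon}) and concentration with $t=\sqrt m/5$, we have $\|Ah\|_2\ge\sqrt m/4$ on $\D$ with probability at least $1-e^{-m/50}$. Assume that this holds.

Let $h=\hat x-x\ne0$, and let $T$ index the entries of $\nabla x$ removed in the definition of $\sigma_k(x)$. The triangle inequality for $\|\cdot\|_p^p$, applied on $T$ and on $T^c$, turns $\TV_p(x+h)\le\TV_p(x)$ into
\[
\|(\nabla h)_{T^c}\|_p^p\le\|(\nabla h)_T\|_p^p+2\sigma_k(x)^p .
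\]
By H\"older's inequality and (\ref{eq:basic}), $\|(\nabla h)_T\|_p^p\le2\sqrt d\,k^{1-p/2}\|h\|_2^p$. If $\sigma_k(x)^p\ge k^{1-p/2}\|h\|_2^p$, then (\ref{eq:stable}) holds because of its first term. Otherwise $\TV_p(h)\le\kappa k^{1-p/2}\|h\|_2^p$. Then $h/\|h\|_2\in\D$, and (\ref{eq:stable}) holds because of its second term.
\end{proof}

The theorem covers noisy data. If $\|y-Ax\|_2\le\epsilon$ and $\hat x$ minimizes $\TV_p(z)$ subject to $\|y-Az\|_2\le\epsilon$, then the last term of (\ref{eq:stable}) is at most $8\epsilon/\sqrt m$.

\subsection{Failure of Recovery}

We next prove a converse. Since $\K$ need not be convex, we construct a competing solution directly, by a geometric expansion as in \cite[Lemma 3]{WXT}. The conclusion is a version of the quotient property \cite{Wo,SY}. Related arguments for quasi-normed spaces go back to \cite{GK}.

\begin{lemma}\label{lem:expand}
Let $0<\alpha\le\beta$, and let $\Sigma$ be an $\alpha/(2\beta)$-net of the unit sphere of $\R^m$. Suppose that a matrix $A$ satisfies
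\begin{equation}\label{eq:net}
\max_{h\in\K}\|Ah\|_2\le\beta w,\qquad \max_{h\in\K}\langle v,Ah\rangle\ge\alpha w\quad\text{for all }v\in\Sigma .
\end{equation}
Then every $y\in\R^m$ equals $Ax'$ for some $x'$ with
\[
\|x'\|_2\le D\,\|y\|_2/w,\qquad \TV_p(x')\le D\,(\|y\|_2/w)^p\,k^{1-p/2},
\]
where $D$ depends only on $\alpha$, $\beta$ and $p_0$.
\end{lemma}

\begin{proof}
Let $r\in\R^m$ be nonzero. Approximating $r/\|r\|_2$ by a point of $\Sigma$, we find $h\in\K$ with $\langle r,Ah\rangle\ge\alpha w\|r\|_2/2$. With $\lambda=\alpha/(2\beta^2)$,
\[
\Bigl\|r-\frac{\lambda\|r\|_2}{w}Ah\Bigr\|_2^2\le(1-\lambda\alpha+\lambda^2\beta^2)\|r\|_2^2=\theta^2\|r\|_2^2,\qquad \theta^2:=1-\frac{\alpha^2}{4\beta^2}.
\]
Start from $r=y$ and repeat this step on each residual. This gives $y=Ax'$ with
\[
x'=\frac{\lambda\|y\|_2}{w}\sum_{j\ge0}\gamma_jh_j,\qquad h_j\in\K,\quad 0\le\gamma_j\le\theta^j .
\]
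The two bounds follow from the triangle inequalities for $\|\cdot\|_2$ and $\TV_p$, because $\sum_j\theta^{jp}\le1/(1-\theta^{p_0})$.
\end{proof}

\begin{lemma}\label{lem:compete}
For every $\eta\in(0,1)$ there is $c_\eta>0$, depending only on $\eta$ and $p_0$, with the following property. Let $m\le c_\eta w^2$, and fix $x_0$ with $\|x_0\|_2^2\le k$. With probability at least $1-3e^{-c_\eta w^2}$, there is $x'$ such that
\[
Ax'=Ax_0,\qquad \|x'\|_2\le\eta\|x_0\|_2,\qquad \TV_p(x')\le\eta k .
\]
\end{lemma}

\begin{proof}
Let $m\le\epsilon^2w^2$, where $\epsilon\le1/10$ is chosen below. We verify (\ref{eq:net}) with $\alpha=1/2$, $\beta=2$ and a $1/8$-net of size at most $17^m$. By (\ref{eq:gordon}) and concentration, the first condition fails with probability at most $e^{-w^2/8}$. For each $v\in\Sigma$ the vector $A^Tv$ is standard Gaussian. The second condition therefore fails with probability at most $17^me^{-w^2/8}\le e^{-w^2/16}$.

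Also $\|Ax_0\|_2\le2\epsilon w\|x_0\|_2$, except with probability $e^{-\epsilon^2w^2/2}$. Lemma~\ref{lem:expand} with $y=Ax_0$ now gives $\|x'\|_2\le2\epsilon D\|x_0\|_2$ and $\TV_p(x')\le D(2\epsilon)^{p_0}k$. Choose $\epsilon$ so small that $D(2\epsilon)^{p_0}\le\eta$, and put $c_\eta=\epsilon^2/2$.
\end{proof}

For $k\ge2d$, fix a set of $\lfloor k/(2d)\rfloor$ pairwise nonadjacent points of $V$, and let $x^*$ be its indicator. Such a set exists inside the larger color class of the checkerboard. All degrees in the grid lie between $d$ and $2d$, so $x^*$ is $k$-gradient-sparse and
\begin{equation}\label{eq:xstar}
k/(4d)\le\|x^*\|_2^2\le k,\qquad k/4\le\TV_p(x^*)\le k .
\end{equation}

\begin{theorem}\label{thm:fail}
If $k\ge2d$ and $m\le cw^2$, then with probability at least $1-3e^{-cw^2}$ there is $x'$ with $Ax'=Ax^*$, $\|x'\|_2\le\|x^*\|_2/2$ and $\TV_p(x')\le\TV_p(x^*)/(2d)$. In particular, $x^*$ is not recovered.
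\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compete} with $\eta=1/(8d)$ and use (\ref{eq:xstar}).
\end{proof}

We say that \emph{the recovery threshold has order $M$} if the following two statements hold for all $N\ge2$, $2d\le k\le n$ and $p\in[p_0,1]$.
\begin{itemize}
\item If $m\ge CM$, then the conclusion of Theorem~\ref{thm:success} holds with probability at least $1-Ce^{-cm}$.
\item If $m\le cM$, then the conclusion of Theorem~\ref{thm:fail} holds with probability at least $1-Ce^{-cM}$.
\end{itemize}
By the two theorems, it remains to prove that $w^2\asymp M$.

The same reduction applies to the isotropic penalty, in which the forward differences at each point are first combined in the Euclidean norm. That penalty lies between $\TV_p/d$ and $\TV_p$. In Theorem~\ref{thm:success} one defines $\sigma_k$ and $T$ by removing $k$ points rather than $k$ edges, and replaces $\kappa$ by $d\kappa$. In Theorem~\ref{thm:fail} the factor $1/(2d)$ already suffices.

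The following elementary facts are proved in Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] In every dimension, $w^2\ge ckL$.
\item[(b)] If $w^2\le CM$ whenever $N$ is a power of two, then this holds for all $N$, with a larger $C$.
\item[(c)] If $B$ is a grid cube of side $b$, then $\sum_{u,v\in B}|f_u-f_v|\le\frac12b^{d+1}\TV_1(f;B)$ for every $f$.
\end{enumerate}
\end{lemma}

\section{Recovery Threshold when $d=2$}\label{sec:two}

Extend $g$ to an i.i.d.\ standard Gaussian field on $\Z^2$. For a finite set $U\subset\Z^2$, put $g(U)=\sum_{v\in U}g_v$, and let $\partial U$ be the set of edges of $\Z^2$ with exactly one end in $U$. Each row and each column that meets $U$ contributes at least two edges to $\partial U$. This gives
\begin{equation}\label{eq:iso}
|U|\le|\partial U|^2/16 .
\end{equation}
Consequently, a maximum of ratios $g(U)/|\partial U|$ is a $\frac14$-Lipschitz function of $g$.

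We need the theorem of Ding and Wirth on greedy lattice animals, in the following form. Its counterpart for uniform random points is due to Leighton and Shor \cite{LS}; see also \cite{Ta}.

\begin{theorem}[\cite{DW}]\label{thm:dw}
Let $r\ge3$ and $\Lambda_r=\{-r,\dots,r\}^2$. There are absolute constants $c,C>0$ such that
\[
E\max_{\substack{0\in U\subset\Lambda_r\\ U\text{ connected}}}\frac{g(U)}{|\partial U|}\le C\log^{3/4}r,
\qquad
E\max_{\emptyset\ne U\subset\Lambda_r}\frac{g(U)}{|\partial U|}\ge c\log^{3/4}r .
\]
\end{theorem}

\subsection{Upper Bound on the Width}

By Lemma~\ref{lem:facts}(b), we may assume that $N$ is a power of two. Let $b$ be the power of two with $\sqrt{n/k}\le b<2\sqrt{n/k}$, and partition $V$ into square \emph{blocks} of side $b$. There are at most $k$ blocks, and $\log(eb)\le2L$. We first bound all Gaussian sums inside a block, in terms of a length scale $r$ that we are free to choose.

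\begin{lemma}\label{lem:good}
For each block $B$, with probability at least $1-b^{-4}$, all $U\subset B$ and all integers $r\ge1$ satisfy
\begin{equation}\label{eq:good}
|g(U)|\le C\Bigl(\sqrt L+\log^{3/4}\bigl(e\min\{r,b\}\bigr)\Bigr)\Bigl(|\partial U|+\frac{4|U|}{r}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in B$ and $1\le r\le b$, let $S_{v,r}$ be the maximum of $g(U)/|\partial U|$ over connected sets $U$ with $v\in U\subset v+\Lambda_{r+2}$. By Theorem~\ref{thm:dw} and concentration,
\[
P\bigl(S_{v,r}>C\log^{3/4}(er)+\sqrt{\log(eb)}\bigr)\le(eb)^{-8}.
\]
Take a union bound over $v$, over $r$, and over the two fields $\pm g$. Outside an event of probability $2b^3(eb)^{-8}\le b^{-4}$, we obtain
\begin{equation}\label{eq:small}
|g(U)|\le C\bigl(\sqrt L+\log^{3/4}(er)\bigr)|\partial U|
\end{equation}
for every connected $U\subset B$ that fits in a square of side $r\le b$. Both $g(U)$ and $|\partial U|$ add over connected components, so connectedness can be dropped. The case $r=b$ gives (\ref{eq:good}) for all $r\ge b$.

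For $r<b$, cut an arbitrary $U\subset B$ along a randomly shifted grid of mesh $r$. There are at most $2|U|$ edges inside $U$. Each is cut with probability $1/r$, and then it enters the boundaries of two pieces. For some shift, the pieces thus have total boundary at most $|\partial U|+4|U|/r$. Apply (\ref{eq:small}) to each piece.
\end{proof}

Call a block \emph{good} if (\ref{eq:good}) holds in it. The next lemma passes from sets to functions. We choose the length scale according to the height of the level set, and this is where the dependence on $p$ arises.

\begin{lemma}\label{lem:level}
If $B$ is good and $f:\Z^2\to[0,\infty)$ vanishes outside $B$, then
\[
|\langle g,f\rangle|\le C\bigl(\sqrt L+L_p^{3/4}\bigr)\bigl(\TV_p(f;\Z^2)+\|f\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $U_t=\{f>t\}$, so that $\langle g,f\rangle=\int_0^\infty g(U_t)\,dt$. An edge $uv$ belongs to $\partial U_t$ when $t$ lies between $f_u$ and $f_v$. Hence
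\begin{equation}\label{eq:coarea}
\int_0^\infty pt^{p-1}|\partial U_t|\,dt=\sum_{uv}|f_u^p-f_v^p|\le\TV_p(f;\Z^2),
\qquad \int_0^\infty2t|U_t|\,dt=\|f\|_2^2 .
\end{equation}

For $t\ge1$, use (\ref{eq:good}) with $r=1$. Since $|\partial U_t|\le4|U_t|$, we get $|g(U_t)|\le C\sqrt L\,t|U_t|$.

For $0<t<1$, take $r=\lceil t^{-2}\rceil$ and put $\ell(t)=\min\{L,\log(e/t)\}$. Then $\log(e\min\{r,b\})\le2\ell(t)$ and $1/r\le t^2\le t^{2-p}$. Therefore
\[
|g(U_t)|\le C\,t^{1-p}\bigl(\sqrt L+\ell(t)^{3/4}\bigr)\bigl(t^{p-1}|\partial U_t|+t|U_t|\bigr).
\]
The factor $t^{1-p}\ell(t)^{3/4}$ is at most $L^{3/4}$. If $p<1$, then with $s=\log(e/t)$ it is also at most
\[
e\cdot e^{-(1-p)s}s^{3/4}\le e\,(1-p)^{-3/4}.
\]
It is thus at most $eL_p^{3/4}$ in all cases. Integrate over $t$ and use (\ref{eq:coarea}).
\end{proof}

\begin{prop}\label{prop:upper}
For $d=2$, we have $w^2\le Ck(L+L_p^{3/2})$.
\end{prop}

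\begin{proof}
Let $\|h\|_2^2\le k$ and $\TV_p(h)\le k$. For a block $B$, let $h_B$ be the restriction of $h$ to $B$, and let $\mu_B$ be a median of its values. Write
\[
h_B=\mu_B\one_B+f_B^+-f_B^-,
\]
where $f_B^\pm$ are the positive and negative parts of $h-\mu_B$ on $B$, extended by zero. At least half of the entries of $h_B$ have modulus at least $|\mu_B|$. Hence
\[
b^2\mu_B^2\le2\|h_B\|_2^2,\qquad \|f_B^+\|_2^2+\|f_B^-\|_2^2\le6\|h_B\|_2^2 .
\]

We claim that
\begin{equation}\label{eq:trace}
\TV_p(f_B^\pm;\Z^2)\le5\,\TV_p(h;B).
\end{equation}
The edges inside $B$ contribute at most $\TV_p(h;B)$. For the edges leaving $B$, put $\phi=(f_B^\pm)^p$, and note that $\TV_1(\phi;B)\le\TV_p(h;B)$. On each row or column of $B$, an end value of $\phi$ is at most the average of $\phi$ on that line plus its variation along that line. These edges therefore contribute at most
\[
\frac4b\sum_{v\in B}\phi_v+2\,\TV_1(\phi;B).
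\]
Since $\phi$ vanishes on at least half of $B$, Lemma~\ref{lem:facts}(c) gives
\[
b^2\sum_{v\in B}\phi_v\le\sum_{u,v\in B}|\phi_u-\phi_v|\le\tfrac12b^3\,\TV_1(\phi;B).
\]
This proves (\ref{eq:trace}).

Apply Lemma~\ref{lem:level} to $f_B^\pm$ on the good blocks. Apply the Cauchy--Schwarz inequality to the medians and to the remaining blocks. We obtain
\[
\langle g,h\rangle\le Ck\bigl(\sqrt L+L_p^{3/4}\bigr)
+\sqrt{2k}\Bigl(\sum_B\frac{g(B)^2}{b^2}\Bigr)^{1/2}
+\sqrt k\Bigl(\sum_{B\text{ not good}}\|g_B\|_2^2\Bigr)^{1/2}.
\]
The right side does not depend on $h$. The first sum has mean at most $k$. Since $E\|g_B\|_2^4\le3b^4$, Lemma~\ref{lem:good} and the Cauchy--Schwarz inequality show that the second sum has mean at most $\sqrt3\,k$. Thus $\sqrt k\,w\le Ck(\sqrt L+L_p^{3/4})$.
\end{proof}

\subsection{Lower Bound on the Width}

\begin{prop}\label{prop:lower}
For $d=2$, we have $w^2\ge ck(L+L_p^{3/2})$.
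\end{prop}

\begin{proof}
By Lemma~\ref{lem:facts}(a), it suffices to prove $w^2\ge ckL_p^{3/2}$ when $L_p\ge10$. Put $r=\lfloor e^{L_p/4}\rfloor\ge3$. Then
\[
\lceil\sqrt k\,\rceil(2r+1)\le6\sqrt k\,e^{L_p/4}\le\sqrt k\,e^{(L-1)/2}=N,
\]
so $V$ contains $k$ disjoint translates of $\Lambda_r$. In the $j$th translate, choose a nonempty set $U_j$ that maximizes $g(U)/|\partial U|$. Define
\[
h=\sum_{j=1}^k\frac{\one_{U_j}}{|\partial U_j|}.
\]
By (\ref{eq:iso}), $\|h\|_2^2\le k/16$. Since $|\partial U_j|\le36r^2$ and $(1-p)L_p\le1$,
\[
\TV_p(h)\le\sum_j|\partial U_j|^{1-p}\le36\,k\,e^{(1-p)L_p/2}\le60k .
\]
By (\ref{eq:scale}) and Theorem~\ref{thm:dw},
\[
60^{1/p}\sqrt k\,w\ge E\langle g,h\rangle\ge ck\log^{3/4}r\ge ckL_p^{3/4}.\qedhere
\]
\end{proof}

We now have the main result.

\begin{theorem}\label{thm:two}
For $d=2$, the recovery threshold of (\ref{eq:tvp}) has order $k(L+L_p^{3/2})$. In particular, the threshold of TV minimization has order
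\[
k\log^{3/2}(en/k),
\]
and for each fixed $p<1$ the threshold has order $k\log(en/k)$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower} with Theorems~\ref{thm:success} and~\ref{thm:fail}.
\end{proof}

\section{Recovery Thresholds when $d\ne2$}\label{sec:other}

In the other dimensions, the contributions of different scales form a geometric series, and a Haar expansion as in \cite{CX,NW} suffices. We use two inequalities for a vector $a\in\R^q$. The first is H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\|a\|_1\le\bigl(\|a\|_p^p\bigr)^{1/(2-p)}\bigl(\|a\|_2^2\bigr)^{(1-p)/(2-p)}.
\end{equation}
The second follows from $|g_i|\le\tau+(|g_i|-\tau)_+$ and $E(|g_i|-\tau)_+^2\le e^{-\tau^2/2}$. For every $\tau\ge0$,
\begin{equation}\label{eq:soft}
E\max\{\langle g,a\rangle:\ \|a\|_2\le1,\ \|a\|_1\le R\}\le\tau R+\sqrt q\,e^{-\tau^2/4}.
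\end{equation}

\begin{prop}\label{prop:other}
For $d\ne2$, we have $w^2\asymp M$.
\end{prop}

\begin{proof}
For the upper bounds, let $N$ be a power of two. The orthonormal Haar basis consists of a constant vector and, for each dyadic cube $I$ of side $2^j$ with $j\ge1$, of $2^d-1$ vectors $\psi$. Each $\psi$ is supported on $I$, has sum zero, and has entries of modulus $2^{-jd/2}$ on $I$. Subtracting the mean of $h$ on $I$ and using Lemma~\ref{lem:facts}(c), we get
\begin{equation}\label{eq:haar}
|\langle h,\psi\rangle|\le2^{j(1-d/2)}\,\TV_1(h;I).
\end{equation}
The Haar coefficients of $g$ are again i.i.d.\ standard Gaussian.

Let $d\ge3$ and $h\in\K$. By (\ref{eq:basic}) and (\ref{eq:holder}), $\TV_1(h)\le2\sqrt{dk}$. Summing (\ref{eq:haar}) over all cubes and adding the constant vector shows that the Haar coefficients of $h$ have $\ell_1$ norm at most $C\sqrt k$. Now (\ref{eq:soft}) with $\tau=\sqrt{2L}$ gives $w\le C\sqrt{kL}$. The lower bound is Lemma~\ref{lem:facts}(a).

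Let $d=1$ and $h\in\K$, and let $a^{(j)}$ be the vector of the $n2^{-j}$ coefficients of level $j$. Since $\TV_1(h;I)^p\le\TV_p(h;I)$, (\ref{eq:haar}) gives $\|a^{(j)}\|_p^p\le2^{jp/2}k^{1-p/2}$. Put $\nu=p/(4-2p)\ge p_0/4$ and $j_0=\log_2(n/M)$. Then (\ref{eq:holder}) yields
\[
\|a^{(j)}\|_1\le\sqrt k\,2^{\nu j}=\sqrt M\,2^{-\nu(j_0-j)} .
\]
The levels $j\ge j_0$ and the constant vector have at most $3M$ coefficients in total, so they contribute at most $\sqrt{3M}$ to $w$. A level with $l=j_0-j>0$ has $M2^l$ coefficients. By (\ref{eq:soft}) with $\tau=2\sqrt l$, it contributes at most
\[
\sqrt M\bigl(2\sqrt l\,2^{-\nu l}+2^{l/2}e^{-l}\bigr).
\]
These terms sum to at most $C\sqrt M$.

For the lower bound with $d=1$, note that $1\le M\le n$. Split $V$ into $J=\lfloor M\rfloor$ intervals, each of length at least $n/(2J)$. On each interval let $h=\pm\sqrt{k/n}$, with the sign of the sum of $g$ over that interval. Then $\|h\|_2^2=k$ and $\TV_p(h)\le2J(k/n)^{p/2}\le2k$, while $E\langle g,h\rangle\ge\sqrt{kJ/\pi}$. By (\ref{eq:scale}), $w\ge c\sqrt M$.
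\end{proof}

Theorems~\ref{thm:success} and~\ref{thm:fail} now give the following.

\begin{theorem}\label{thm:other}
The recovery threshold of (\ref{eq:tvp}) has order $k(n/k)^{p/2}$ for $d=1$, and order $k\log(en/k)$ for $d\ge3$.
\end{theorem}

\section{$\TV_p$-minimization ($p<1$) Can Outperform TV Minimization by an Unbounded Factor}\label{sec:compare}

For $d\ge3$, the value of $p$ affects only the constant, as it does for ordinary sparse vectors. For $d=1$, a fixed $p<1$ saves the factor $(n/k)^{(1-p)/2}$. For images it saves the factor $\sqrt L$, and Theorem~\ref{thm:two} also describes the transition:
\[
M\asymp\begin{cases}
kL^{3/2}, & 0\le1-p\le L^{-1},\\
k(1-p)^{-3/2}, & L^{-1}\le1-p\le L^{-2/3},\\
kL, & L^{-2/3}\le1-p .
\end{cases}
\]

The proof suggests an interpretation. In the plane, $\one_U/|\partial U|$ has unit total variation and bounded energy, whatever the size of $U$. A large faint region is then as cheap as a single pixel. It can also fit the measurements better, because its boundary can be adjusted at many scales. With $p<1$, the same region costs $|\partial U|^{1-p}$, so only about $1/(1-p)$ scales remain affordable.

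In the rest of this section, $d=2$ and $p=1$. We show that the loss is not tied to the signal $x^*$ or to Gaussian entries, and that for approximate recovery it is not tied to the decoder.

\subsection{Images with Objects of Any Shape}

Call a nonempty set $U\subset\{2,\dots,N-1\}^2$ a \emph{bright object} of $x$ if $x_u>x_v$ for every edge $uv$ with $u\in U$ and $v\notin U$.

\begin{cor}\label{cor:objects}
Fix an image $x$ with $s\ge1$ disjoint bright objects, and put $M_s=s\log^{3/2}(en/s)$. If $m\le cM_s$, then $x$ is not a solution of TV minimization, with probability at least $1-3e^{-cM_s}$.
\end{cor}

\begin{proof}
No edge joins two of the objects $U_1,\dots,U_s$. Put $x_0=\sum_j\one_{U_j}/|\partial U_j|$. For small $t>0$, we have $\TV_1(x-tx_0)=\TV_1(x)-ts$. By (\ref{eq:iso}), $\|x_0\|_2^2\le s$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:compete} with $k=s$ give $x'$ with $Ax'=Ax_0$ and $\TV_1(x')\le s/2$. The image $x+t(x'-x_0)$ is feasible, and its total variation is at most $\TV_1(x)-ts/2$.
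\end{proof}

\subsection{Arbitrary Decoders}

\begin{cor}\label{cor:decoder}
Let $C\log^{3/2}n\le m\le cn$, and put $\delta=m^{-1/2}\log^{3/4}(en/m)$. With probability at least $1-Ce^{-cm}$, the following hold.
\begin{enumerate}
\item[(a)] For every $x$, each solution $\hat x$ of TV minimization satisfies $\|\hat x-x\|_2\le C\delta\,\TV_1(x)$.
\item[(b)] For every map $\Delta:\R^m\to\R^n$, there is $x$ with $\TV_1(x)\le1$ and $\|\Delta(Ax)-x\|_2\ge c\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\ell=\log(en/m)$, so that $\delta^{-2}=m/\ell^{3/2}$, and let $a>0$ be a small constant. The assumed range of $m$ ensures that both values of $k$ below lie in $[4,n]$.

For (a), take $k=\lfloor a\delta^{-2}\rfloor$. Then $L\le(3+\log(2/a))\ell$, so $M\le2a(3+\log(2/a))^{3/2}m$. For small $a$, inequality (\ref{eq:stable}) applies, and $\sigma_k(x)\le\TV_1(x)$.

For (b), take $k=\lceil\delta^{-2}/a\rceil$. If $m\le a^2n/4$, then $k\le\sqrt{mn}$, so $L\ge\ell/2$ and $M\ge m/(3a)$. For small $a$, Theorem~\ref{thm:fail} applies. By (\ref{eq:xstar}), the null vector $h=(x^*-x')/(2k)$ satisfies $\TV_1(h)\le1$ and $\|h\|_2\ge c/\sqrt k\ge c\delta$. The images $h$ and $-h$ have the same measurements, so $\Delta$ has error at least $\|h\|_2$ on one of them.
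\end{proof}

In this range, consider a guarantee of the form $\|\Delta(Ax)-x\|_2\le F\sigma_k(x)/\sqrt k$ for all $x$, as in \cite{NW}. With $m\asymp kL$ Gaussian measurements, part (b) forces $F\ge cL^{1/4}$ for every decoder. With $m\ge CkL^{3/2}$, TV minimization achieves $F=1$.

\subsection{Subgaussian Matrices}

\begin{theorem}\label{thm:subg}
Let the entries of $A$ be i.i.d.\ with mean zero, variance one and $E\exp(A_{ij}^2/K^2)\le2$. For $d=2$, $p=1$ and $4\le k\le cn$, the recovery threshold has order $k\log^{3/2}(en/k)$. Here all constants may also depend on $K$.
\end{theorem}

This includes matrices of random signs. The proof is in Appendix~\ref{app:subg}.

\section{Conclusion}\label{sec:concl}

We have determined the order of the number of Gaussian measurements needed by $\TV_p$-minimization, for every dimension and every $p\in(0,1]$. For images, convex TV minimization needs order $k\log^{3/2}(en/k)$ measurements, while every fixed $p<1$ needs only order $k\log(en/k)$.

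The results do not identify leading constants, and the constants are not uniform as $p\to0$. For $p<1$ they concern the global minimizer, and we give no efficient algorithm for finding it. We also leave open whether a specially designed matrix can improve on the error $m^{-1/2}\log^{3/4}(en/m)$ of Corollary~\ref{cor:decoder}.

\begin{thebibliography}{99}
\bibitem{CX} J.-F. Cai and W. Xu, ``Guarantees of total variation minimization for signal recovery,'' \emph{Inf. Inference}, vol. 4, 2015.
\bibitem{CRT} E. Cand\`es, J. Romberg, and T. Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{Ch} R. Chartrand, ``Exact reconstruction of sparse signals via nonconvex minimization,'' \emph{IEEE Signal Process. Lett.}, vol. 14, 2007.
\bibitem{CGS} L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}. Springer, 2011.
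\bibitem{DW} J. Ding and M. Wirth, ``Correlation length of the two-dimensional random field Ising model via greedy lattice animal,'' \emph{Duke Math. J.}, vol. 172, 2023.
\bibitem{FPRU} S. Foucart, A. Pajor, H. Rauhut, and T. Ullrich, ``The Gelfand widths of $\ell_p$-balls for $0<p\le1$,'' \emph{J. Complexity}, vol. 26, 2010.
\bibitem{GMS} M. Genzel, M. M\"arz, and R. Seidel, ``Compressed sensing with 1D total variation: Breaking sample complexity barriers via non-uniform recovery,'' \emph{Inf. Inference}, vol. 11, 2022.
\bibitem{Go} Y. Gordon, ``On Milman's inequality and random subspaces which escape through a mesh in $\R^n$,'' in \emph{Geometric Aspects of Functional Analysis}. Springer, 1988.
\bibitem{GK} Y. Gordon and N. J. Kalton, ``Local structure theory for quasi-normed spaces,'' \emph{Bull. Sci. Math.}, vol. 118, 1994.
\bibitem{GN} R. Gribonval and M. Nielsen, ``Sparse representations in unions of bases,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
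\bibitem{GLCS} A. Guntuboyina, D. Lieu, S. Chatterjee, and B. Sen, ``Adaptive risk bounds in univariate total variation denoising and trend filtering,'' \emph{Ann. Statist.}, vol. 48, 2020.
\bibitem{HR} J.-C. H\"utter and P. Rigollet, ``Optimal rates for total variation denoising,'' in \emph{Proc. COLT}, 2016.
\bibitem{KKS} F. Krahmer, C. Kruschel, and M. Sandbichler, ``Total variation minimization in compressed sensing,'' in \emph{Compressed Sensing and its Applications}. Birkh\"auser, 2017.
\bibitem{LS} T. Leighton and P. Shor, ``Tight bounds for minimax grid matching with applications to the average case analysis of algorithms,'' \emph{Combinatorica}, vol. 9, 1989.
\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan, and R. Vershynin, ``A simple tool for bounding the deviation of random matrices on geometric sets,'' in \emph{Geometric Aspects of Functional Analysis}. Springer, 2017.
\bibitem{NW} D. Needell and R. Ward, ``Stable image reconstruction using total variation minimization,'' \emph{SIAM J. Imaging Sci.}, vol. 6, 2013.
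\bibitem{SY} R. Saab and \"O. Y{\i}lmaz, ``Sparse recovery by non-convex optimization -- instance optimality,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 29, 2010.
\bibitem{Ta} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem{Ve} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WXT} M. Wang, W. Xu, and A. Tang, ``On the performance of sparse recovery via $\ell_p$-minimization ($0\le p\le1$),'' arXiv:1011.5936, 2010.
\bibitem{Wo} P. Wojtaszczyk, ``Stability and instance optimality for Gaussian measurements in compressed sensing,'' \emph{Found. Comput. Math.}, vol. 10, 2010.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:facts}}\label{app:facts}

(a) Split $V$ into $k$ groups, each with at least $\lfloor n/k\rfloor$ points. In each group, put $h_v=\operatorname{sign}(g_v)$ at the point where $|g_v|$ is largest, and put $h_v=0$ elsewhere. Then $\|h\|_2^2=k$ and $\TV_p(h)\le2dk$. The expected maximum modulus of $q$ independent standard Gaussian variables is at least $c\sqrt{\log(eq)}$. Hence $E\langle g,h\rangle\ge ck\sqrt L$, and (\ref{eq:scale}) gives the claim.

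(b) Let $N'$ be the power of two in $[N,2N)$, and let $\K'$ be the corresponding set on the larger grid. Extend $h\in\K$ to $\tilde h$ by the reflection $i\mapsto2N+1-i$ in each coordinate that exceeds $N$. Each point and each edge has at most $2^d$ copies, and edges that cross a mirror have difference zero. Thus $\tilde h\in2^{d/p}\K'$. If $\tilde g$ extends $g$ by independent standard Gaussian entries, then $E[\langle\tilde g,\tilde h\rangle\mid g]=\langle g,h\rangle$. Jensen's inequality gives $w\le2^{d/p}w(\K')$. Replacing $N$ by $N'$ changes $M$ by at most a constant factor.

(c) Join each ordered pair $(u,v)$ by the path that changes the coordinates one at a time, in a fixed order. An edge between positions $j$ and $j+1$ in some coordinate lies on $2j(b-j)b^{d-1}\le b^{d+1}/2$ of these paths. Sum the triangle inequality along the paths. \hfill$\square$

\section{Proof of Theorem~\ref{thm:subg}}\label{app:subg}

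We have $w^2\asymp kL^{3/2}$ by Propositions~\ref{prop:upper} and~\ref{prop:lower}. The matrix deviation inequality \cite{LMPV,Ve} states that, for a compact subset $\D$ of the unit ball and $t\ge0$,
\begin{equation}\label{eq:dev}
\max_{h\in\D}\bigl|\|Ah\|_2-\sqrt m\,\|h\|_2\bigr|\le CK^2\bigl(w(\D)+t\bigr)
\end{equation}
with probability at least $1-2e^{-t^2}$. With $t=c\sqrt m$, it supplies the only probabilistic step in the proof of Theorem~\ref{thm:success}.

For failure, we follow the proof of Lemma~\ref{lem:compete}. Let $m\le\epsilon^2w^2$. Inequality (\ref{eq:dev}) with $\D=\K$ and $t=w$ gives the first condition in (\ref{eq:net}), with a constant $\beta$. With $\D=\{x^*/\|x^*\|_2\}$ and $t=\epsilon w$, it gives $\|Ax^*\|_2\le C\epsilon w\|x^*\|_2$. It remains to verify the second condition in (\ref{eq:net}).

Fix a unit vector $v\in\R^m$ and put $\xi=A^Tv$. The entries of $\xi$ are i.i.d.\ with mean zero, variance one and third absolute moment at most $C$. Since $k\le cn$, we may assume that $L$ exceeds any given constant. Put
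\[
J=k\lceil L^{3/2}\rceil,\qquad r=\lfloor e^{L/10}\rfloor .
\]
For large $L$, we have $\lceil\sqrt J\,\rceil\,r^2(2r+1)\le\sqrt k\,e^{(L-1)/2}=N$. Hence $V$ contains $J$ disjoint squares of side $r^2(2r+1)$.

Divide one such square into cells of side $r^2$, indexed by $\Lambda_r$, and let $\zeta_i$ be the sum of $\xi$ over cell $i$ divided by $r^2$. We use the $L^1$ Berry--Esseen theorem \cite{CGS}: a standardized sum of $q$ i.i.d.\ variables with bounded third absolute moment is within Wasserstein-$1$ distance $C/\sqrt q$ of $\mathcal N(0,1)$. With $q=r^4$, it lets us couple the $\zeta_i$ with independent standard Gaussian variables $g_i$ so that
\[
E\sum_{i\in\Lambda_r}|\zeta_i-g_i|\le C(2r+1)^2/r^2\le C .
\]
If $\tilde U$ is the union of the cells in $U\subset\Lambda_r$, then $|\partial\tilde U|=r^2|\partial U|$, and so
\[
\frac{\xi(\tilde U)}{|\partial\tilde U|}=\frac{\zeta(U)}{|\partial U|}\ge\frac{g(U)}{|\partial U|}-\sum_{i\in\Lambda_r}|\zeta_i-g_i| .
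\]
By Theorem~\ref{thm:dw}, concentration and Markov's inequality, the square contains a set $\tilde U$ with $\xi(\tilde U)/|\partial\tilde U|\ge cL^{3/4}$ with probability at least $1/2$, provided $L$ is large.

The squares are independent. By Hoeffding's inequality, at least $J/4$ of them contain such a set $\tilde U_j$, except with probability $e^{-J/8}$. Summing over these squares, define
\[
h=\frac{\sqrt k}{J}\sum_j\frac{\one_{\tilde U_j}}{|\partial\tilde U_j|}.
\]
Then $\TV_1(h)\le\sqrt k$, and (\ref{eq:iso}) gives $\|h\|_2^2\le k/(16J)\le1$. Thus $h\in\K$, and
\[
\langle v,Ah\rangle=\langle\xi,h\rangle\ge c\sqrt k\,L^{3/4}\ge\alpha w
\]
for a constant $\alpha\in(0,\beta]$. An $\alpha/(2\beta)$-net can be chosen with at most $(1+4\beta/\alpha)^m$ points, and $J\ge cw^2$. For small $\epsilon$, a union bound therefore proves the second condition in (\ref{eq:net}), except with probability $e^{-cw^2}$. Lemma~\ref{lem:expand} with $y=Ax^*$ and (\ref{eq:xstar}) now give the conclusion of Theorem~\ref{thm:fail}, after decreasing $\epsilon$ if necessary. \hfill$\square$

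\end{document}
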